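\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Ra}{\mathbb R}
\newcommand{\Ca}{\mathbb C}
\newcommand{\scal}[1]{\langle #1 \rangle}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\sc Sharp weighted resolvent estimates on asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the size, at high energy $\lambda$, of the resolvent of the Laplacian on an asymptotically hyperbolic manifold between the weights $W_{-s}$ introduced by Bouclet \cite{Bo}. If $N$ is the norm of the compactly truncated resolvent and $\ell=\log\lambda/(\pi\sqrt\lambda)$, the weighted norm is $\max(N,\ell)+O(\min(N,\ell))$. The multiplicative logarithmic loss of \cite{Bo} is thus replaced by one additive term, whose order and constant are optimal. No assumption is made on trapping, and long range metrics are allowed.
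\end{abstract}

\section{Introduction, results and notations}

We consider a connected Riemannian manifold $(\cM,g)$ of dimension $n\geq2$, possibly with a smooth compact boundary. We assume that the complement $\cE$ of a relatively compact open set $\cK$ is isometric to $[r_0,\infty)\times Y$, where $Y$ is a closed manifold, with the metric $dr^2+e^{2r}h(r)$. We also assume that there are a metric $h$ on $Y$ and $\sigma>0$ such that, in each $C^\infty$ seminorm on $Y$,
\begin{equation}\label{metric}
h(r)-h=O(r^{-\sigma}),\qquad \partial_r^jh(r)=O(r^{-1-\sigma}),\quad j\geq1 .
\end{equation}
This contains the class studied in \cite{Bo}, where all these quantities are $O(r^{-2})$. We extend $r$ to a smooth positive function on $\cM$ and write $\scal{x}=(1+x^2)^{1/2}$.

Let $G\geq0$ be the Laplacian, with Dirichlet or Neumann condition if $\partial\cM\neq\emptyset$. Choose a smooth function $\Theta>0$, equal to $1$ near $\partial\cM$, such that $d\mathrm{Vol}_g=\Theta\,dr\,d\mathrm{Vol}_h$ on $\cE$. We work with
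$$H=\Theta^{1/2}G\Theta^{-1/2},\qquad R(z)=(H-z)^{-1}$$
on $L^2(\cM,\Theta^{-1}d\mathrm{Vol}_g)=L^2(\cK)\oplus L^2(\cE)$. By a theorem of Cardoso and Vodev \cite[Theorem 1.1]{CV}, for $\lambda\gg1$ the operators $\scal{r}^{-1}R(\lambda\pm i\varepsilon)\scal{r}^{-1}$ converge in norm as $\varepsilon\downarrow0$, and
\begin{equation}\label{CV}
\|\scal{r}^{-1}R(\lambda\pm i0)\scal{r}^{-1}\|\leq Ce^{C_G\sqrt\lambda}.
\end{equation}
(Their hypotheses are checked in Subsection \ref{algebra}.) All our weights preserve compact supports. Weighted resolvents are therefore defined as sesquilinear forms on compactly supported $L^2$ functions, and their norms, finite or not, are understood in this sense.

Fix a positive $w\in C^\infty(\Ra)$ with $w(x)=1$ for $x\leq0$ and $w(x)=x$ for $x\geq1$. The weights of \cite{Bo}, which originate in the conjugate operator of Froese and Hislop \cite{FH}, are
$$W_{-s}=1\ \text{ on }L^2(\cK),\qquad W_{-s}=w^{-s}\big(r-\log\scal{\Delta_h}^{1/2}\big)\ \text{ on }L^2(\cE).$$
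The main theorem of \cite{Bo} states that, if
\begin{equation}\label{hyp}
\|\scal{r}^{-s_0}R(\lambda\pm i0)\scal{r}^{-s_0}\|\leq C\varrho(\lambda),\qquad\lambda\gg1,
\end{equation}
with $0<s_0\leq1$ and $\varrho(\lambda)\geq c\lambda^{-1/2}$, then for $s>1/2$
\begin{equation}\label{old}
\|W_{-s}R(\lambda\pm i0)W_{-s}\|\leq C_s(\log\lambda)^{2s_0+2s}\varrho(\lambda).
\end{equation}

We replace (\ref{old}) by a two-sided estimate, valid at each large energy. As in \cite{Bo}, we allow ourselves to enlarge $\cK$: from now on $r_0$ is a fixed large number, as specified in (\ref{r0}). Set
$$N=N(\lambda)=\|\one_\cK R(\lambda\pm i0)\one_\cK\|,\qquad \ell=\ell(\lambda)=\frac{\log\lambda}{\pi\sqrt\lambda}.$$

\begin{theo}\label{theo1}
For each $s>1/2$ there is $C_s$ such that, for $\lambda\gg1$,
\begin{equation}\label{main1}
\Big|\,\|\one_\cE W_{-s}R(\lambda\pm i0)W_{-s}\one_\cE\|-\frac{\log\lambda}{\pi\sqrt\lambda}\,\Big|\leq\frac{C_s}{\sqrt\lambda}
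\end{equation}
and
\begin{equation}\label{main2}
-\frac{C_s}{\sqrt\lambda}\leq\|W_{-s}R(\lambda\pm i0)W_{-s}\|-\max(N,\ell)\leq\frac\pi2\min(N,\ell)+\frac{C_s}{\sqrt\lambda}.
\end{equation}
For $0\leq s\leq1/2$ and $\lambda\gg1$, both norms are infinite.
\end{theo}

\begin{coro}\label{coro}
Let $s>1/2$ and $\lambda\gg1$.

i) The norm $\|W_{-s}R(\lambda\pm i0)W_{-s}\|$ is bounded above and below by positive multiples of $N(\lambda)+\lambda^{-1/2}\log\lambda$. In particular it is always $O(e^{C_G\sqrt\lambda})$, and (\ref{hyp}) implies
$$\|W_{-s}R(\lambda\pm i0)W_{-s}\|\leq C_s\big(\varrho(\lambda)+\lambda^{-1/2}\log\lambda\big).$$

ii) If $N(\lambda)=O(\lambda^{-1/2})$, for instance under the non trapping condition of \cite{Vo}, then
$$\|W_{-s}R(\lambda\pm i0)W_{-s}\|=\frac{\log\lambda+O(1)}{\pi\sqrt\lambda}.$$
\end{coro}

In the non trapping case, the bound given in \cite{Bo} is $(\log\lambda)^{4s}\lambda^{-1/2}$. We see that exactly one logarithm is needed. There is no loss at all when $\varrho(\lambda)\geq c\lambda^{-1/2}\log\lambda$. This threshold is the lower bound found by Bony, Burq and Ramond \cite{BBR} for trapping problems on $\Ra^n$. It is also an upper bound for $N$ on negatively curved asymptotically hyperbolic surfaces (see \cite{Wa} and the references there), so on these surfaces the weighted norm has exact order $\lambda^{-1/2}\log\lambda$.

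The remainder in (\ref{main1}) cannot be replaced by $o(\lambda^{-1/2})$, see Subsection \ref{proof1}. Formula (\ref{main2}) gives an asymptotic equivalent of the norm whenever $N/\ell$ tends to $0$ or to $\infty$. When $N$ and $\ell$ are comparable it gives the norm up to a factor $1+\pi/2+o(1)$, and we do not claim that the coefficient $\pi/2$ is optimal.

Much is known about weights which decay as $r\to\infty$. Bruneau and Petkov \cite{BP} pass from compact to polynomial weights on $\Ra^n$. Burq \cite{Bu} and Cardoso and Vodev \cite{CV} show that the resolvent satisfies the non trapping bound when it is localized near infinity on both sides. Datchev and Vasy \cite{DV} obtain the geometric mean of the trapping and non trapping bounds when one side is localized away from the trapped set, assuming polynomial growth. Proposition \ref{rough} below is a version of these facts for a larger class of weights. For the high energy theory of conformally compact metrics, see \cite{MSV,Va,CH}. Estimates with compact cutoffs, or with powers of $\scal r^{-1}$ or $e^{-r}$ as weights, do not apply directly to $W_{-s}$, since $\|\one_{r>\rho}W_{-s}\|\geq1$ for all $\rho$. We know of no earlier improvement of (\ref{old}).

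Theorem \ref{theo1} comes from a result on all monotone functions of
$$\tau_\lambda=r-\tfrac12\log(1+\Delta_h/\lambda).$$
Up to a bounded error, this is the distance to the turning point of an angular mode, or to $\cK$ if the mode has no turning point in $\cE$. Let $m:\Ra\to[0,1]$ be nonincreasing and equal to $1$ on $(-\infty,0]$. It may depend on $\lambda$. Let $M$ be the identity on $L^2(\cK)$ and $m(\tau_\lambda)$ on $L^2(\cE)$, and set
\begin{equation}\label{T}
T=\int_0^\infty m(\rho)^2d\rho,\qquad \ell_m=\frac{2T}{\pi\sqrt\lambda},\qquad \eta_m=\lambda^{-1/2}+\min(\ell_m,\ell_m^2).
\end{equation}

\begin{theo}\label{theo2}
There is $C$, independent of $m$, such that for $\lambda\geq C$ the operator $MR(\lambda\pm i0)M$ is bounded if and only if $T<\infty$. In that case
\begin{gather*}
\ell_m-C\lambda^{-1/2}\leq\|\one_\cE MR(\lambda\pm i0)M\one_\cE\|\leq\ell_m+C\eta_m,\\
\max(N,\ell_m-C\lambda^{-1/2})\leq\|MR(\lambda\pm i0)M\|\leq\max(N,\ell_m)+\frac\pi2\min(N,\ell_m)+C\eta_m .
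\end{gather*}
\end{theo}

For example, $m(\rho)=\max(1,\rho)^{-s}$ with $s>1/2$ gives
$$N\leq\|MR(\lambda\pm i0)M\|\leq N+C_s\lambda^{-1/2}.$$
So the loss disappears on every manifold once the weight is centered at the turning point.

Let us explain the value of $\ell$. A mode with a large angular eigenvalue $\mu$ turns at $r\approx\frac12\log(\mu/\lambda)$, while $W_{-s}=1$ up to $r\approx\frac12\log\mu$. On its way in and out, a ray thus covers a length $\log\lambda$ on which the weight is $1$. Along the ray the resolvent acts like $i/(2\sqrt\lambda)$ times the Volterra operator, whose norm on an interval of length $d$ is $2d/\pi$. This role of the Volterra operator was found by Galkowski, Spence and Wunsch \cite{GSW}, for fixed compact cutoffs on non trapping manifolds with Euclidean ends, by means of defect measures.

Here the rays are arbitrarily far away, their length grows with $\lambda$, and trapping is arbitrary. We use radial energy identities, as in \cite{CV,Da}, but with multipliers which are resolvents of the angular part of $H$. The optimal multipliers solve a Riccati equation. They turn out to be positive superpositions of these resolvents, because the tangent preserves the upper half plane. This allows us to handle the coupling of the angular modes without losing the constant. The estimates are then assembled with the following elementary lemma.

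\begin{lemm}\label{block}
Let $X=(X_{ij})$ be a $2\times2$ matrix of Hilbert space operators with $\|X_{11}\|\leq a$, $\|X_{22}\|\leq d$ and $\|X_{12}\|^2,\|X_{21}\|^2\leq\Gamma ad$, where $\Gamma\geq1$. Then $\|X\|\leq\min(a+\Gamma d,\ d+\Gamma a)$.
\end{lemm}

\begin{proof}
The matrix $(\|X_{ij}\|)$ is bounded entrywise by $vv^T$, where $v=(\sqrt a,\sqrt{\Gamma d})^T$, and $\|vv^T\|=a+\Gamma d$. Then exchange the indices.
\end{proof}

Section \ref{energy} contains the energy identities and an estimate of the right order. In Section \ref{sharp} we obtain the exact constants, and in Section \ref{proofs} we prove the theorems. The one dimensional model used for the lower bound is treated in Appendix \ref{line}.

\section{The energy method}\label{energy}

\subsection{Algebraic identities}\label{algebra}

We view functions on the end as functions of $r$ with values in $L^2(Y,d\mathrm{Vol}_h)$. The inner product and norm of this space are $\scal{\cdot,\cdot}$ and $|\cdot|$, and those of $L^2(\cM)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. Inner products are linear in the first variable, and a prime denotes $\partial_r$. Inequalities between operators are meant in the sense of forms. Unless otherwise stated, constants depend only on the manifold and on $r_0$.

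Let $L=L(r)$ be the operator on $L^2(Y,d\mathrm{Vol}_h)$ with quadratic form $\int_Y|d\varphi|^2_{h(r)}d\mathrm{Vol}_h$, and let $\gamma=\frac12\log\Theta$. On the end, the quadratic form of $H$ has density
\begin{equation}\label{form}
|\partial_ru-\gamma'u|^2+e^{-2r}|d_Yu-u\,d_Y\gamma|^2_{h(r)} .
\end{equation}
Integrating by parts, we get
$$H=-\partial_r^2+Q+q+\frac{(n-1)^2}4,\qquad Q=e^{-2r}L,$$
where $q=\gamma'^2+\gamma''-(n-1)^2/4+e^{-2r}(|d_Y\gamma|^2_{h(r)}-L\gamma)$. By (\ref{metric}), $q$ and $q'$ are $O(r^{-1-\sigma})$. We fix $r_1\geq2$ such that this expression of $H$ holds for $r\geq r_1-1$ and such that, for $r\geq r_1$,
\begin{equation}\label{L}
\tfrac12\Delta_h\leq L\leq2\Delta_h,\qquad \pm L'\leq\epsilon(r)L,\qquad\epsilon(r):=\tfrac12(r_1/r)^{1+\sigma}.
\end{equation}
In particular $-Q'\geq\frac32Q$. The hypotheses of \cite{CV} are that the effective potential is bounded, with radial derivative at most $Cr^{-1-\delta_0}$ for some $\delta_0>0$, and that the symbol $p=e^{-2r}|\xi|^2_{h(r)}$ satisfies $-\partial_rp\geq cp/r$ for large $r$. They follow from (\ref{metric}) by the same computations. The constant $C_G>0$ in (\ref{CV}) does not depend on $r_0$, and we assume that
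\begin{equation}\label{r0}
r_0\geq r_1+1+2\sqrt{C_G+1}.
\end{equation}
For $\lambda\gg1$ we have
\begin{equation}\label{Nbounds}
c\lambda^{-1/2}\leq N\leq Ce^{C_G\sqrt\lambda}.
\end{equation}
For the lower bound, note that $v=\chi(r)e^{i\sqrt\lambda r}$, with a fixed $0\neq\chi\in C_c^\infty(r_1,r_1+1)$, satisfies $\|(H-\lambda)v\|\leq C\sqrt\lambda\|v\|$.

Our elementary multipliers are built from the following functions of $y>0$, indexed by $t>0$:
$$\psi_t(y)=\frac t{t+y},\qquad\Pi_t(y)=D\psi_t(y)=\frac{2ty}{(t+y)^2},\qquad\text{where }D=-2y\partial_y .$$
For $0<\theta\leq\lambda$ we set $Q_\theta=e^{-2r}(L+\theta)$ and $Q^0_\theta=e^{-2r}(\Delta_h+\theta)$.

\begin{lemm}\label{mult}
Let $\psi=\psi_t(Q_\theta)$ and $\Pi=\Pi_t(Q_\theta)$. For $r\geq r_1$,
\begin{gather}
(1-\epsilon(r))\Pi\leq\psi'\leq2\Pi,\qquad(\psi Q)'\leq2\lambda e^{-2r}\psi,\label{mult1}\\
\Pi_t(Q_\theta^0)\leq2\Pi,\qquad\one_{[t,\infty)}(Q_\theta^0)\leq1-\psi+3\Pi.\label{mult2}
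\end{gather}
\end{lemm}

\begin{proof}
We have $\psi'=-t(t+Q_\theta)^{-1}Q_\theta'(t+Q_\theta)^{-1}$, and $(2-\epsilon)Q_\theta\leq-Q_\theta'\leq(2+\epsilon)Q_\theta$ by (\ref{L}). This gives the bounds on $\psi'$. Since $\psi Q=t(1-\psi)-\theta e^{-2r}\psi$,
$$(\psi Q)'=-(t+\theta e^{-2r})\psi'+2\theta e^{-2r}\psi\leq2\lambda e^{-2r}\psi .$$
Next, $\frac12Q_\theta\leq Q_\theta^0\leq2Q_\theta$, and inversion reverses the order of positive operators. As $\Pi_t(y)=2(y/t+2+t/y)^{-1}$, this proves the first part of (\ref{mult2}). It also gives $\psi_t(Q_\theta^0)\geq\psi_t(2Q_\theta)$. The second part then follows from the scalar inequalities $\one_{[t,\infty)}\leq1-\psi_t+\Pi_t$ and $\psi_t(y)-\psi_t(2y)\leq\Pi_t(y)$.
\end{proof}

Since $H$ commutes with complex conjugation, it suffices to treat $z=\lambda+i\varepsilon$ with $\varepsilon>0$. We always take $\lambda$ large, and then $\varepsilon\leq1$ so small that $N_\varepsilon:=\|\one_\cK R(z)\one_\cK\|\leq2N$. Put
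$$\lambda_0=\lambda-(n-1)^2/4,\qquad\zeta=\sqrt{\lambda_0+i\varepsilon}=k+i\delta,\qquad k,\delta>0 .$$
Then $2k\delta=\varepsilon$ and $k=\sqrt\lambda\,(1+O(\lambda^{-1}))$. Let $f\in L^2(\cM)$ and $u=R(z)f$. On the end,
\begin{equation}\label{ode}
u''=(Q-\zeta^2)u-F,\qquad F=f-qu .
\end{equation}
We introduce the outgoing and incoming parts $u_\pm=u'\pm i\zeta u$ and the pair $U=(u',\zeta u)$. Operators act on both components of $U$, so that
$$\scal{aU,U}=\tfrac12\big(\scal{au_+,u_+}+\scal{au_-,u_-}\big).$$
Define
$$E_\pm[a]=\scal{au_\pm,u_\pm}-\scal{aQu,u},\qquad E[a]=\tfrac12(E_+[a]+E_-[a]).$$

\begin{lemm}
Let $a=1$ or $a=\psi_t(Q_\theta)$. For almost every $r\geq r_1$,
\begin{equation}\label{id}
E_\pm[a]'=\scal{a'u_\pm,u_\pm}-\scal{(aQ)'u,u}\mp2\delta\big(\scal{au_\pm,u_\pm}+\scal{aQu,u}\big)-2\re\scal{F,au_\pm}.
\end{equation}
If $S(r)$ is a bounded real function of $L(r)$, locally Lipschitz in $r$ in operator norm, then
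\begin{equation}\label{virial}
(\re\scal{Su',u})'=\scal{Su',u'}-\lambda_0\scal{Su,u}+\scal{SQu,u}+\re\scal{S'u',u}-\re\scal{F,Su}.
\end{equation}
\end{lemm}

\begin{proof}
Since $u\in H^2_{\rm loc}$, the differentiated functions are locally absolutely continuous. By (\ref{ode}), $u_\pm'=\pm i\zeta u_\pm+Qu-F$. Since $a$ commutes with $Q$,
$$2\re\scal{Qu,au_\pm}=\scal{aQu,u}'-\scal{(aQ)'u,u}\mp2\delta\scal{aQu,u}.$$
These two formulas give (\ref{id}). The identity (\ref{virial}) is immediate from (\ref{ode}).
\end{proof}

From (\ref{form}) and the real and imaginary parts of $((H-z)u,u)=(f,u)$ we obtain
\begin{equation}\label{global}
\int_{r_1}^\infty\big(|U|^2+\scal{Qu,u}\big)dr\leq C\big(k^2\|u\|^2+|(f,u)|\big),\qquad\varepsilon\|u\|^2\leq|(f,u)| .
\end{equation}
Hence $E_\pm[a]$ is integrable, and so is $\scal{Su',u}$ when $S$ is uniformly bounded. There is thus no boundary term at infinity when we integrate (\ref{id}) or (\ref{virial}).

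\subsection{A limiting absorption estimate}

We use a norm in the spirit of Agmon and H\"ormander \cite{AH}. We call \emph{elementary weights} the following operators on $L^2(\cE)$:
$$\one_{[\rho,\rho+1]}(r)\quad(\rho\geq r_0),\qquad\Pi_t(Q_\theta)\quad(t>0,\ 0<\theta\leq\lambda),\qquad1-\psi_\lambda(Q_\lambda).$$
They lie between $0$ and $1$, and for each $r$ they are functions of $L(r)$. For $v,f\in L^2(\cE)$ and a bounded operator $X\geq0$ on $L^2(\cE)$, set
$$\|v\|_*^2=\sup_{S\text{ elementary}}(Sv,v),\qquad\|f\|_\cB=\sup_{\|v\|_*\leq1}|(f,v)|,\qquad[X]=\sup_{\|v\|_*\leq1}(Xv,v).$$
We use $\|\cdot\|_*$ also for pairs, and for functions on $\cM$ restricted to $\cE$. The quantity $[X]$ is monotone and subadditive in $X$. It is at most $1$ for elementary weights, and $[r^{-1-\sigma}]\leq C$. Furthermore,
\begin{equation}\label{Bnorm}
\|f\|\leq\|f\|_\cB\leq\sum_{i\geq0}\|\one_{[r_0+i,r_0+i+1]}f\|,\qquad\|B\xi\|_\cB\leq[B^2]^{1/2}\|\xi\|\quad\text{if }B=B^* .
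\end{equation}
If $a(r)$ is a measurable family of functions of $L(r)$ of norm at most $1$, it commutes with the elementary weights, so that $\|av\|_*\leq\|v\|_*$. Multiplying $a$ by a scalar phase depending on $r$, we deduce that
\begin{equation}\label{dual}
\int_{r_0}^\infty|\scal{f,av}|\,dr\leq\|f\|_\cB\|v\|_* .
\end{equation}

\begin{prop}\label{rough}
Let $u=R(z)f$ and $\cQ=\|U\|_*^2+\int_{r_0}^\infty\scal{Qu,u}dr$.

i) If $f\in L^2(\cK)$, then $\cQ\leq CkN\|f\|^2$.

ii) If $f\in L^2(\cE)$, then $\cQ\leq C\|f\|_\cB^2$.
\end{prop}

\begin{proof}
Note that $\cQ<\infty$ by (\ref{global}). Write $f_0=\one_\cK f$, $f_1=\one_\cE f$ and
$$\cD=k|(f_0,u)|+\|f_1\|_\cB\|U\|_*+k^{-1}\|U\|_*^2+\|f\|^2+N^{-1}\|\one_\cK u\|^2 .$$
We first show, in three steps, that $\cQ\leq C\cD$.

\smallskip\noindent\emph{Step 1: the integrated identity.} By (\ref{global}), $\delta\int_{r_0}^\infty|U|^2\leq Ck|(f,u)|\leq C\cD$. For $a$ as in (\ref{dual}), the bound on $q$ gives
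\begin{equation}\label{source}
\int_{r_0}^\infty\big(|\scal{F,au'}|+k|\scal{F,au}|\big)\leq C\cD .
\end{equation}
We average (\ref{id}) over the two signs, which cancels the terms $\delta\scal{aQu,u}$, and integrate. For $r\geq r_0$ and $a=1$ or $\psi_t(Q_\theta)$, this gives
\begin{equation}\label{int}
E[a](r)+\int_r^\infty\big(\scal{a'U,U}-\scal{(aQ)'u,u}\big)\leq C\cD .
\end{equation}
For $a=1$ we obtain
\begin{equation}\label{int1}
|U(r)|^2+\int_r^\infty\scal{Qu,u}\leq C\cD+\scal{Qu,u}(r).
\end{equation}

\noindent\emph{Step 2: a Carleman estimate.} We claim that
\begin{equation}\label{carl}
\int_{r_0}^{r_0+1}\big(|U|^2+\scal{Qu,u}\big)\leq C\cD .
\end{equation}
The argument is a simple case of the method of \cite{CV,Da}. On $[r_1,r_0+1]$, let $\phi=-\frac18(r_0-r)_+^2$ and $v=e^{k\phi}u$. Thus $\phi\leq0$, $\phi'\geq0$ and $|\phi''|\leq\frac14$. By (\ref{ode}),
$$v''=2k\phi'v'+\big(Q-k^2(1+\phi'^2)\big)v-F_\phi,\qquad F_\phi=e^{k\phi}f+(\zeta^2-k^2-q-k\phi'')v,$$
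and $|F_\phi|\leq|f|+(C+k/4)|v|$. The function $E_\phi=|v'|^2+k^2(1+\phi'^2)|v|^2-\scal{Qv,v}$ satisfies
\begin{align*}
E_\phi'+E_\phi&=(1+4k\phi')|v'|^2+k^2(1+\phi'^2+2\phi'\phi'')|v|^2-\scal{(Q'+Q)v,v}-2\re\scal{F_\phi,v'}\\
&\geq\tfrac12\big(|v'|^2+k^2|v|^2+\scal{Qv,v}\big)-C|f|^2
\end{align*}
for large $k$, because $\phi'^2+2\phi'\phi''\geq-\frac1{16}$ and $-Q'\geq\frac32Q$. We multiply by $e^r$ and integrate from $\rho\in[r_1,r_1+1]$ to $r_0+1$. At the right end, $E_\phi\leq E[1]\leq C\cD$ by (\ref{int1}). At the left end, $-E_\phi(\rho)\leq e^{-(C_G+1)k}\scal{Qu,u}(\rho)$ by (\ref{r0}). Testing (\ref{ode}) against $\chi^2u$, with $\chi\in C_c^\infty(r_1-1,r_1+2)$ equal to $1$ on $[r_1,r_1+1]$, gives
$$\int_{r_1}^{r_1+1}\scal{Qu,u}\leq C\big(k^2\|\one_\cK u\|^2+\|f\|^2\big).$$
By (\ref{Nbounds}), $k^2e^{-(C_G+1)k}\leq CN^{-1}$. Since $v=u$ for $r\geq r_0$, averaging in $\rho$ proves (\ref{carl}).

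\smallskip\noindent\emph{Step 3: the elementary weights.} By (\ref{carl}) there is $r_2\in[r_0,r_0+1]$ at which $|U|^2+\scal{Qu,u}\leq C\cD$, and only the integrals over $[r_2,\infty)$ remain to be estimated. Taking $r=r_2$ in (\ref{int1}) gives $\int_{r_0}^\infty\scal{Qu,u}\leq C\cD$. Integrating (\ref{int1}) over $[\rho,\rho+1]$ then gives $\int_\rho^{\rho+1}|U|^2\leq C\cD$ for all $\rho\geq r_0$. In particular $\lambda\int_{r_0}^\infty e^{-2r}|u|^2\leq C\cD$.

Now use (\ref{int}) at $r_2$ with $a=\psi_t(Q_\theta)$. By (\ref{mult1}) and $-E[a]\leq\scal{Qu,u}$, we get
$$\int_{r_2}^\infty\scal{\Pi_t(Q_\theta)U,U}\leq C\cD,$$
uniformly in $t$ and $\theta$.

Finally let $S=1-\psi_\lambda(Q_\lambda)$. Since $\lambda S\leq Q+\lambda e^{-2r}$, we have $\lambda\int_{r_2}^\infty\scal{Su,u}\leq C\cD$. By (\ref{mult1}), $|\scal{S'u',u}|\leq\scal{\Pi_\lambda(Q_\lambda)U,U}$. Integrating (\ref{virial}) from $r_2$ and using $SQ\geq0$ and (\ref{source}), we find $\int_{r_2}^\infty\scal{Su',u'}\leq C\cD$. This proves $\cQ\leq C\cD$.

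\smallskip\noindent\emph{Conclusion.} For large $k$, the terms of $\cD$ containing $\|U\|_*$ can be absorbed, so that
\begin{equation}\label{apriori}
\cQ\leq C\big(\|f_0\|^2+\|f_1\|_\cB^2+k|(f_0,u)|+N^{-1}\|\one_\cK u\|^2\big).
\end{equation}
If $f_1=0$, then $\|\one_\cK u\|\leq2N\|f\|$, and i) follows since $kN\geq c$. In particular $\|R(z)f_0\|_*^2\leq CNk^{-1}\|f_0\|^2$, and by conjugation the same holds for $R(\bar z)$. By duality, $\|\one_\cK R(z)f_1\|^2\leq CNk^{-1}\|f_1\|_\cB^2$. Inserting this in (\ref{apriori}) with $f_0=0$ gives ii).
\end{proof}

By (\ref{Bnorm}), Proposition \ref{rough} implies that bounded self-adjoint operators $B,\tilde B$ on $L^2(\cE)$, extended by $0$ on $L^2(\cK)$, satisfy
\begin{equation}\label{roughop}
\|BR(z)\tilde B\|\leq Ck^{-1}[B^2]^{1/2}[\tilde B^2]^{1/2},\qquad\|BR(z)\one_\cK\|^2\leq CNk^{-1}[B^2].
\end{equation}

\section{Sharp estimates on the end}\label{sharp}

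\subsection{The multipliers}

Let $m$ be as in Theorem \ref{theo2}, with $T<\infty$. No constant below depends on $m$. In this subsection and the next, a function of $y$ used as an operator is evaluated at $Q_\lambda(r)$.

Let $\alpha$ be the probability measure $-d(m^2)$ on $[0,\infty)$. Thus $m(\rho)^2\leq\alpha([\rho,\infty))$, with equality outside a countable set. Put $t(\rho)=\lambda e^{-2\rho}$, so that $\partial_\rho\psi_{t(\rho)}=-\Pi_{t(\rho)}$. We define
\begin{equation}\label{P}
\Lambda=\int_0^\infty m(\rho)^2\psi_{t(\rho)}\,d\rho,\qquad P=D\Lambda=\int_0^\infty m(\rho)^2\Pi_{t(\rho)}\,d\rho=\int(\psi_\lambda-\psi_{t(\rho)})\,d\alpha(\rho).
\end{equation}
Then $0\leq P\leq1$ and $0\leq\Lambda(y)\leq\min\big(T,\frac12\log(1+\lambda/y)\big)$. Since $Q_\lambda\geq\lambda e^{-2r}$,
\begin{equation}\label{Lambda}
\Lambda(Q_\lambda)\leq r+1 .
\end{equation}
Let $\omega(r)=\big(1-((r_0+1)/r)^{1+\sigma}\big)_+$. It vanishes for $r\leq r_0+1$ and satisfies $\omega\leq1-\epsilon$. The weight for which we compute exact constants is
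$$B_1=(\omega P)^{1/2}.$$

\begin{lemm}\label{compare}
We have $[B_1^2]\leq T$, and $m(\tau_\lambda)^2\leq B_1^2+S_1$ for some $S_1\geq0$ with $[S_1]\leq C$. Moreover $u=R(z)f$ satisfies
\begin{equation}\label{equi}
\lambda_0\|B_1u\|^2\leq\|B_1u'\|^2+C\big(\cQ+\|\one_\cE f\|_\cB^2\big).
\end{equation}
\end{lemm}

\begin{proof}
The first bound is clear from (\ref{P}). Since $Q_\lambda^0=\lambda e^{-2\tau_\lambda}$, (\ref{mult2}) gives
$$m(\tau_\lambda)^2\leq\int\one_{[t(\rho),\infty)}(Q_\lambda^0)\,d\alpha(\rho)\leq P+(1-\psi_\lambda)+3\int\Pi_{t(\rho)}\,d\alpha(\rho).$$
So we can take $S_1=(1-\omega)+(1-\psi_\lambda)+3\int\Pi_{t(\rho)}d\alpha$.

For (\ref{equi}), integrate (\ref{virial}) over $[r_0+1,\infty)$ with $S=\omega P$. There is no boundary term, and $SQ\leq Q$. By the last formula in (\ref{P}) and by (\ref{mult1}),
$$|\scal{S'u',u}|\leq C\Big\langle\Big(r^{-1-\sigma}+\Pi_\lambda+\int\Pi_{t(\rho)}d\alpha\Big)U,U\Big\rangle ,$$
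whose integral is at most $C\cQ$. The term containing $F$ is estimated by (\ref{dual}) and the bound on $q$.
\end{proof}

We next use different multipliers on the outgoing and incoming parts of $u$.

\begin{lemm}\label{two}
Let $\nu_\pm$ be finite positive measures on $(0,\infty)$, let $a_0$ be a constant, and set
$$a_\pm=a_0\mp\int\psi_t\,d\nu_\pm(t).$$
Assume that $a_+\geq0$, $a_-\leq1$ and $(a_--a_+)(Q_\lambda(r))\leq Ar^2$ for $r\geq r_0$. Let $f=f_0+f_1$, with $f_0\in L^2(\cK)$ and $f_1$ supported in $[r_0+1,\infty)\times Y$. Then $u=R(z)f$ satisfies
\begin{multline*}
\big(\omega(Da_-)u_-,u_-\big)-\big(\omega(Da_+)u_+,u_+\big)\\
\leq4ka_0|(f_0,u)|+2\re(f_1,a_-u_--a_+u_+)+C(A+k^{-1})\cQ .
\end{multline*}
\end{lemm}

\begin{proof}
Choose $r_2\in[r_0,r_0+1]$ at which $|U|^2+\scal{Qu,u}\leq\cQ$. Put $b=a_--a_+$ and
$$\mathcal F=E_-[a_-]-E_+[a_+]=a_0(E_-[1]-E_+[1])+\int E_-[\psi_t]\,d\nu_-+\int E_+[\psi_t]\,d\nu_+ .$$
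We integrate (\ref{id}) over $[r_2,\infty)$ for each term on the right. In $E_-[1]-E_+[1]$ the terms containing $Q'$ cancel. For the other terms we use $\psi_t'\geq\omega\Pi_t$ and $(\psi_tQ)'\leq2\lambda e^{-2r}\psi_t$, and then integrate in $t$. The terms containing $\delta$ add up to
$$2\delta\sum_\pm\big(\scal{a_\pm u_\pm,u_\pm}+\scal{a_\pm Qu,u}\big)\geq0$$
and can be dropped. Since $\int\Pi_t\,d\nu_\pm=\mp Da_\pm$, the left side of the claimed inequality is at most
$$-\mathcal F(r_2)+2\lambda\int_{r_2}^\infty e^{-2r}\scal{bu,u}+2\re\int_{r_2}^\infty\scal{f_1-qu,a_-u_--a_+u_+}.$$
The second term is at most $CA\cQ$, and the contribution of $q$ is at most $Ck^{-1}\cQ$. As $a_+\leq a_0\leq a_-$, we have at $r_2$
\begin{align*}
-\mathcal F&\leq a_0(|u_+|^2-|u_-|^2)+\scal{bQu,u}\\
&=4a_0\big(k\im\scal{u',u}-\delta\re\scal{u',u}\big)+\scal{bQu,u}\\
&\leq4ka_0\im\scal{u',u}+C(A+k^{-1})\cQ .
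\end{align*}
Finally, Green's formula on $\Omega=\cM\setminus((r_2,\infty)\times Y)$ gives
$$\im\scal{u',u}(r_2)=-\im(f_0,u)-\varepsilon\|\one_\Omega u\|^2\leq|(f_0,u)| ,$$
which completes the proof.
\end{proof}

\subsection{Upper bounds}

\begin{prop}\label{upper}
Let $B=\beta(r,\Delta_h)$ on $L^2(\cE)$, with $\beta$ bounded and real. Assume that $B^2\leq m(\tau_\lambda)^2+S$, where $S\geq0$ and $[S]\leq C_1$. There is $C$, depending on $C_1$ but not on $m$, such that for $\lambda\gg1$ and $\ell'=\ell_m+C\eta_m$,
$$\|BR(\lambda\pm i0)B\|\leq\ell',\qquad\|BR(\lambda\pm i0)\one_\cK\|^2\leq\frac\pi2N\ell' .$$
\end{prop}

\begin{proof}
By Lemma \ref{compare}, $B^2\leq B_1^2+B_2^2$, where $B_2=(S+S_1)^{1/2}$ and $[B_2^2]\leq C$. If $\ell_m\geq1$, then $\eta_m=\lambda^{-1/2}+\ell_m$ and the result follows from (\ref{roughop}). The same is true if $T=0$. We may therefore assume that $T>0$ and $\eta_m=\lambda^{-1/2}+\ell_m^2$. Set
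$$\kappa=\frac\pi{4(T+1)} .$$

\noindent\emph{Step 1: sources in the end.} We take
$$a_\pm=\kappa\tan\Big(\frac\pi4\mp\kappa\Lambda\Big).$$
Then $0<a_+\leq\kappa\leq a_-\leq\kappa\cot\kappa\leq1$, and
\begin{equation}\label{riccati}
\mp Da_\pm=(\kappa^2+a_\pm^2)P,\qquad a_+a_-=\kappa^2,\qquad a_--a_+=2\kappa\tan(2\kappa\Lambda).
\end{equation}
We check the hypotheses of Lemma \ref{two}, with $a_0=\kappa$. Recall the characterization of Stieltjes functions \cite[Chapter 7]{SSV}. A function which is holomorphic on $\Ca\setminus(-\infty,0]$, nonnegative on $(0,\infty)$, and has nonpositive imaginary part for $\im y>0$, is of the form
$$\frac{c_1}y+c_2+\int_{(0,\infty)}\psi_t(y)\,d\nu(t),$$
with $c_1,c_2\geq0$ and $\nu$ a positive measure. If it is bounded on $(0,\infty)$ and tends to $0$ at $+\infty$, then $c_1=c_2=0$ and $\nu$ is finite. This applies to $a_--\kappa$ and to $\kappa-a_+$. Indeed, $\Lambda$ is holomorphic on $\Ca\setminus(-\infty,0]$, has negative imaginary part for $\im y>0$, maps $(0,\infty)$ into $[0,T]$ and vanishes at $+\infty$, while $\tan$ preserves the upper and lower half planes.

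If $\kappa(r+1)\leq\pi/8$, then (\ref{Lambda}) and (\ref{riccati}) give $a_--a_+\leq C\kappa^2r$. Otherwise $a_--a_+\leq1\leq C\kappa^2r^2$. So we can take $A=C\kappa^2$.

Let $f=B_1\xi$ with $\|\xi\|=1$. Then $\|f\|_\cB^2\leq T$, and $\cQ\leq C\kappa^{-1}$ by Proposition \ref{rough}. Lemma \ref{two} and (\ref{riccati}) give
$$\sum_\pm\big(\kappa^2\|B_1u_\pm\|^2+\|B_1a_\pm u_\pm\|^2\big)\leq2\re\big(\xi,B_1(a_-u_--a_+u_+)\big)+C\Big(\kappa+\frac1{k\kappa}\Big).$$
Since $a_+a_-=\kappa^2$, the first term on the right is at most
$$1+\|B_1(a_-u_--a_+u_+)\|^2=1+\sum_\pm\|B_1a_\pm u_\pm\|^2-2\kappa^2\re(B_1u_-,B_1u_+).$$
As $u_++u_-=2u'$, we obtain $4\kappa^2\|B_1u'\|^2\leq1+C\kappa+C/(k\kappa)$. By (\ref{equi}), the same bound holds for $4\kappa^2\lambda_0\|B_1u\|^2$. Hence
\begin{equation}\label{B1B1}
\|B_1R(z)B_1\|\leq\frac{2(T+1)}{\pi\sqrt\lambda}\Big(1+C\kappa+\frac C{k\kappa}\Big)\leq\ell_m+C\eta_m .
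\end{equation}

To pass to $B$, let $\mathbf Bv=(B_1v,B_2v)$. Since $\|Bv\|\leq\|\mathbf Bv\|$, we have $B=Z\mathbf B$ for a contraction $Z$. Thus $\|BR(z)B\|$ is at most the norm of the matrix $(B_iR(z)B_j)_{i,j=1,2}$. By (\ref{B1B1}) and (\ref{roughop}), Lemma \ref{block} applies to this matrix with $a=\ell_m+C\eta_m$, $d=Ck^{-1}$ and $\Gamma\leq C$. Letting $\varepsilon\to0$ proves the first estimate.

\smallskip\noindent\emph{Step 2: sources in $\cK$.} We now take $a_\pm=\kappa^2(T\mp\Lambda)$. By (\ref{P}) and (\ref{Lambda}), Lemma \ref{two} applies with $a_0=\kappa^2T$ and $A=C\kappa^2$, and $\mp Da_\pm=\kappa^2P$. Let $f\in L^2(\cK)$ with $\|f\|=1$, so that $\cQ\leq CkN$. After division by $\kappa^2$, the lemma reads
$$2\|B_1u'\|^2+2|\zeta|^2\|B_1u\|^2\leq4kTN_\varepsilon+C\Big(1+\frac1{k\kappa^2}\Big)kN .$$
By (\ref{equi}), the left side is at least $4\lambda_0\|B_1u\|^2-CkN$. Since $N_\varepsilon\to N$,
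$$\limsup_{\varepsilon\to0}\|B_1R(z)\one_\cK\|^2\leq N\Big(\frac T{\sqrt\lambda}+C\eta_m\Big)=N\Big(\frac\pi2\ell_m+C\eta_m\Big).$$
It remains to use $\|Bu\|^2\leq\|B_1u\|^2+\|B_2u\|^2$, where $\|B_2u\|^2\leq CN/k$ by (\ref{roughop}).
\end{proof}

\subsection{Lower bounds}

In this subsection $k=\sqrt{\lambda_0}$. Let $\mu_j\to\infty$ be the positive eigenvalues of $\Delta_h$, with normalized eigenfunctions $\varphi_j$. Put $x_j=\frac12\log(\mu_j/k^2)$ and $x=r-x_j$, so that $e^{-2r}\mu_j=k^2e^{-2x}$. The idea is to let $j\to\infty$ with $\lambda$ fixed.

\begin{prop}\label{lower}
Let $p:[1,\infty)\to[0,1]$ be nonincreasing. Let $B=\beta(r,\Delta_h)$ on $L^2(\cE)$, where $\beta$ is bounded, real, and satisfies $\beta(x+x_j,\mu_j)\geq p(x)$ for $x\geq1$ and all large $j$. Then, for $\lambda\gg1$ and an absolute constant $C_0$,
$$\|BR(\lambda\pm i0)B\|\geq\frac2{\pi\sqrt\lambda}\Big(\int_1^\infty p^2dx-C_0\Big).$$
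\end{prop}

\begin{proof}
By truncation we may assume that $p$ has compact support, and we may assume that $\int p^2\geq C_0$. Let $\xi$ and $v$ be given by Lemma \ref{model}. In this proof, constants may depend on $\lambda$ and $p$, but not on $j$ or $\delta$. Choose a smooth function $\chi(r)$ supported in $(r_0,\infty)$ and equal to $1$ for $r\geq r_0+1$. For large $j$ and small $\delta>0$, set $z=\lambda+2ik\delta$ and
$$u_j=\chi(r)e^{-\delta x}v(x)\varphi_j\in D(H),\qquad f_j=(p\xi)(x)\varphi_j,\qquad\tilde f_j=(p^2v)(x)\varphi_j .$$
Then $(H-z)u_j=f_j+g_j$, with
\begin{align*}
g_j={}&(e^{-\delta x}-1)f_j+\chi e^{-\delta x}\big(2\delta(v'-ikv)-\delta^2v\big)\varphi_j\\
&+[H,\chi]e^{-\delta x}v\varphi_j+\chi e^{-\delta x}v\,\big(e^{-2r}(L-\Delta_h)+q\big)\varphi_j .
\end{align*}
We estimate $\|g_j\|_\cB$ by the sum in (\ref{Bnorm}). The first line contributes $O(\delta)$, because $v$ is bounded, $v$ and $v'$ decay faster than any exponential at $-\infty$, and $v'-ikv=O(e^{-x})$ at $+\infty$. By (\ref{metric}) and elliptic regularity, $|(L-\Delta_h)\varphi_j|\leq Cr^{-\sigma}\mu_j$. So the $L^2(Y)$ norm of the last term is at most
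$$Ce^{-\delta x}|v(x)|\big(r^{-\sigma}e^{-2x}+r^{-1-\sigma}\big).$$
The region $r\geq x_j/2$ thus contributes $O(x_j^{-\sigma})$. In the region $r\leq x_j/2$, which contains the support of the commutator, we have $x\leq-x_j/2$, and the second line contributes $O(e^{-x_j})$. Therefore $\|g_j\|_\cB\leq C(\delta+x_j^{-\sigma})$.

Since $\|\tilde f_j\|_\cB\leq C$, Proposition \ref{rough} ii) gives
$$(R(z)f_j,\tilde f_j)=(u_j,\tilde f_j)-(R(z)g_j,\tilde f_j)=\|pv\|_{L^2(\Ra)}^2+O(\delta+x_j^{-\sigma}).$$
By the assumption on $\beta$, $f_j$ and $\tilde f_j$ are the images under $B$ of compactly supported functions of norms at most $\|\xi\|_{L^2(\Ra)}$ and $\|pv\|_{L^2(\Ra)}$. Letting $\delta\to0$ and then $j\to\infty$, we get
$$\|BR(\lambda+i0)B\|\geq\|pv\|_{L^2(\Ra)}/\|\xi\|_{L^2(\Ra)} .$$
We conclude by Lemma \ref{model} and $k\leq\sqrt\lambda$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

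\subsection{Proof of Theorem \ref{theo2}}

Let $B=m(\tau_\lambda)$ on $L^2(\cE)$. On the mode $\varphi_j$ we have $\tau_\lambda\leq x+\frac12\log(\lambda/\lambda_0)\leq x+1$. So Proposition \ref{lower} applies with $p(x)=m(x+1)$, for which $\int_1^\infty p^2\geq T-2$. This gives
$$\|BR(\lambda\pm i0)B\|\geq\ell_m-C\lambda^{-1/2},$$
and shows that the norm is infinite if $T=\infty$. If $T<\infty$, Proposition \ref{upper} with $S=0$ gives the upper bound $\ell'=\ell_m+C\eta_m$.

In the decomposition $L^2(\cK)\oplus L^2(\cE)$, with $R=R(\lambda\pm i0)$,
$$MRM=\begin{pmatrix}\one_\cK R\one_\cK&\one_\cK RB\\ BR\one_\cK&BRB\end{pmatrix}.$$
The norm of this matrix is at least that of each diagonal entry. By Proposition \ref{upper}, used for both signs, Lemma \ref{block} applies with $a=N$, $d=\ell'$ and $\Gamma=\pi/2$. Hence
\begin{equation}\label{final}
\|MRM\|\leq\min\Big(N+\frac\pi2\ell',\ \ell'+\frac\pi2N\Big)\leq\max(N,\ell_m)+\frac\pi2\min(N,\ell_m)+C\eta_m .
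\end{equation}
This completes the proof. \hfill$\Box$

\subsection{Proof of Theorem \ref{theo1}}\label{proof1}

Let $B$ be the part of $W_{-s}$ on $L^2(\cE)$. Thus $B=w^{-s}(X)$, where $X=r-\log\scal{\Delta_h}^{1/2}$.

Let $s>1/2$. We have $w^{-2s}(y)\leq\max(1,y)^{-2s}+C_s\one_{[0,1]}(y)$. Since $\scal\mu\leq\lambda+\mu$ for $\mu\geq0$, we also have $X\geq\tau_\lambda-\frac12\log\lambda$, and these operators commute. On the spectral subspace where $0\leq X\leq1$, the operator $Q_1^0$ lies between $e^{-2}$ and $\sqrt2$. So $\one_{[0,1]}(X)\leq C\Pi_1(Q_1^0)\leq2C\Pi_1(Q_1)$ by (\ref{mult2}). It follows that
$$B^2\leq m(\tau_\lambda)^2+C_s\Pi_1(Q_1),\qquad m(\rho)=\max\big(1,\rho-\tfrac12\log\lambda\big)^{-s}.$$
For this function, $T=\frac12\log\lambda+\frac{2s}{2s-1}$. Thus $\ell_m=\ell+O(\lambda^{-1/2})$ and $\eta_m=O(\lambda^{-1/2})$, with constants depending on $s$. Proposition \ref{upper} gives the upper bound in (\ref{main1}), and the argument leading to (\ref{final}) gives the upper bound in (\ref{main2}).

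Now let $s\geq0$ and $c_s=\min_{[0,1]}w^{-s}\in(0,1]$. Define $p_0(y)=1$ for $y\leq0$ and $p_0(y)=c_s\max(1,y)^{-s}$ for $y>0$. Then $p_0$ is nonincreasing and $p_0\leq w^{-s}$. On the mode $\varphi_j$ we have $X\leq r-\frac12\log\mu_j=x-\frac12\log\lambda_0$. So Proposition \ref{lower} applies with $p(x)=p_0(x-\frac12\log\lambda_0)$. If $s\leq1/2$, then $\int_1^\infty p^2=\infty$ and both norms are infinite. If $s>1/2$, we get
\begin{equation}\label{second}
\|BR(\lambda\pm i0)B\|\geq\frac1{\pi\sqrt\lambda}\Big(\log\lambda+\frac{2c_s^2}{2s-1}-C\Big),
\end{equation}
with $C$ independent of $s$. This proves the lower bound in (\ref{main1}). The lower bound in (\ref{main2}) follows by considering the diagonal blocks. \hfill$\Box$

\medskip

As $s\downarrow1/2$, $c_s$ stays away from $0$. For $s$ close to $1/2$, (\ref{second}) therefore shows that the remainder in (\ref{main1}) has exact order $\lambda^{-1/2}$.

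Corollary \ref{coro} follows from (\ref{main2}), from (\ref{Nbounds}), and from the fact that (\ref{hyp}) implies $N\leq C\varrho$. It also holds if $W_{-s}$ is defined with a value of $r_0$ smaller than the one used for $\cK$ and $N$. Indeed, this only replaces the block of $W_{-s}$ on $L^2(\cK)$ by a fixed bounded invertible operator. Part i) is then unchanged, and part ii) follows from (\ref{main1}) and from (\ref{final}) with $CN$ in place of $N$.

\appendix

\section{A model operator on the real line}\label{line}

In this appendix, norms are those of $L^2(\Ra)$.

\begin{lemm}\label{model}
There is an absolute constant $C_0$ with the following property. Let $k\geq1$, and let $p:[1,\infty)\to[0,1]$ be nonincreasing and compactly supported, extended by $0$, with $T_1:=\int p^2\geq C_0$. Then there are $\xi\in L^2(\Ra)\setminus\{0\}$, supported in $\operatorname{supp}p$, and a bounded $v\in H^2_{\rm loc}(\Ra)$ such that
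$$-v''+k^2(e^{-2x}-1)v=p\xi,\qquad\|pv\|\geq\frac2{\pi k}(T_1-C_0)\|\xi\| .$$
Moreover $v$ and $v'$ decay faster than any exponential as $x\to-\infty$, and $v'-ikv=O(e^{-x})$ as $x\to+\infty$.
\end{lemm}

\begin{proof}
Let $J$ be the Jost solution of the homogeneous equation, with $J\sim e^{ikx}$ and $J'\sim ike^{ikx}$ at $+\infty$. The Bessel function $K_{ik}(ke^{-x})$ is a real solution which decays, with its derivative, faster than any exponential at $-\infty$. After multiplying $J$ by a constant of modulus one, we may assume that this solution is proportional to $J+\bar J$.

We need estimates on $J$ which are uniform in $k$. The function $|J'-ikJ|^2-k^2e^{-2x}|J|^2$ has derivative $2k^2e^{-2x}|J|^2\geq0$ and tends to $0$ at $+\infty$. Hence $|J'-ikJ|\leq ke^{-x}|J|$. The Wronskian relation $\im(J'\bar J)=k$ then gives $|1-|J|^2|\leq e^{-x}|J|^2$. For $x\geq1$ it follows that
$$|J|^2\leq2,\qquad\big||J|^2-1\big|\leq2e^{-x},\qquad\Big|J^2-\frac{(J^2)'}{2ik}\Big|\leq2e^{-x}.$$
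So $J^2$ and $|J|^2-1$ have uniformly bounded primitives on $[1,\infty)$. Integrating by parts, we get, for every bounded interval $I\subset[1,\infty)$ and every function $b$ of bounded variation,
\begin{equation}\label{osc}
\Big|\int_IbJ^2\Big|+\Big|\int_Ib\,(|J|^2-1)\Big|\leq C\big(\sup|b|+\operatorname{Var}b\big).
\end{equation}

Set
$$\vartheta(x)=\frac\pi{4T_1}\int_1^xp^2,\qquad c_\pm=\cos\Big(\frac\pi4\pm\vartheta\Big),\qquad\xi=p\,(c_+J+c_-\bar J),$$
and
$$v(x)=\frac i{2k}\Big(J(x)\int_{-\infty}^x(J+\bar J)p\xi+(J+\bar J)(x)\int_x^\infty Jp\xi\Big).$$
Then $v$ solves the equation. It is a multiple of $J+\bar J$ for $x\leq1$ and of $J$ for large $x$, so it has the stated behavior at $\pm\infty$. The functions $p^2c_\pm$ and $p^2c_+c_-$ have uniformly bounded variation. Since $p^2dx=\frac{4T_1}\pi d\vartheta$, (\ref{osc}) gives for $x\geq1$
\begin{align*}
\int_x^\infty Jp\xi&=\int_x^\infty p^2c_-+O(1)=\frac{4T_1}\pi c_+(x)+O(1),\\
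\int_1^x(J+\bar J)p\xi&=\int_1^xp^2(c_++c_-)+O(1)=\frac{4T_1}\pi(c_--c_+)(x)+O(1),
\end{align*}
with absolute constants. Therefore
$$pv=\frac{2iT_1}{\pi k}\,\bar\xi+O(p/k).$$
As $c_+^2+c_-^2=1$, (\ref{osc}) also gives $\|\xi\|^2=T_1+O(1)$. Hence $\|p\|\leq2\|\xi\|$ if $C_0$ is large enough, and the lower bound on $\|pv\|$ follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} {\sc S. Agmon, L. H\"ormander}, {\it Asymptotic properties of solutions of differential equations with simple characteristics}, J. Analyse Math. 30, 1--38 (1976).

\bibitem{BBR} {\sc J.-F. Bony, N. Burq, T. Ramond}, {\it Minoration de la r\'esolvante dans le cas captif}, C. R. Math. Acad. Sci. Paris 348, 1279--1282 (2010).

\bibitem{Bo} {\sc J.-M. Bouclet}, {\it Resolvent estimates for the Laplacian on asymptotically hyperbolic manifolds}, Ann. Henri Poincar\'e 7, 527--561 (2006); arXiv:math/0509622.

\bibitem{BP} {\sc V. Bruneau, V. Petkov}, {\it Semiclassical resolvent estimates for trapping perturbations}, Commun. Math. Phys. 213, 413--432 (2000).

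\bibitem{Bu} {\sc N. Burq}, {\it Lower bounds for shape resonances widths of long range Schr\"odinger operators}, Amer. J. Math. 124, 677--735 (2002).

\bibitem{CV} {\sc F. Cardoso, G. Vodev}, {\it Uniform estimates of the resolvent of the Laplace-Beltrami operator on infinite volume Riemannian manifolds. II}, Ann. Henri Poincar\'e 3, 673--691 (2002).

\bibitem{CH} {\sc X. Chen, A. Hassell}, {\it Resolvent and spectral measure on non-trapping asymptotically hyperbolic manifolds II: spectral measure, restriction theorem, spectral multipliers}, Ann. Inst. Fourier 68, 1011--1075 (2018).

\bibitem{Da} {\sc K. Datchev}, {\it Quantitative limiting absorption principle in the semiclassical limit}, Geom. Funct. Anal. 24, 740--747 (2014).

\bibitem{DV} {\sc K. Datchev, A. Vasy}, {\it Semiclassical resolvent estimates at trapped sets}, Ann. Inst. Fourier 62, 2379--2384 (2012).

\bibitem{FH} {\sc R. G. Froese, P. D. Hislop}, {\it Spectral analysis of second-order elliptic operators on noncompact manifolds}, Duke Math. J. 58, 103--129 (1989).

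\bibitem{GSW} {\sc J. Galkowski, E. A. Spence, J. Wunsch}, {\it Optimal constants in nontrapping resolvent estimates and applications in numerical analysis}, Pure Appl. Anal. 2, 157--202 (2020).

\bibitem{MSV} {\sc R. Melrose, A. S\'a Barreto, A. Vasy}, {\it Analytic continuation and semiclassical resolvent estimates on asymptotically hyperbolic spaces}, Comm. Partial Differential Equations 39, 452--511 (2014).

\bibitem{SSV} {\sc R. L. Schilling, R. Song, Z. Vondra\v cek}, {\it Bernstein functions: theory and applications}, 2nd edition, de Gruyter (2012).

\bibitem{Va} {\sc A. Vasy}, {\it Microlocal analysis of asymptotically hyperbolic spaces and high-energy resolvent estimates}, in Inside Out II, MSRI Publications 60 (2012).

\bibitem{Vo} {\sc G. Vodev}, {\it Local energy decay of solutions to the wave equation for nontrapping metrics}, Ark. Mat. 42, 379--397 (2004).

\bibitem{Wa} {\sc W. Wang}, {\it Resolvent estimate for asymptotically hyperbolic surfaces without evenness assumption}, arXiv:2609.14914 (2026).

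\end{thebibliography}
\end{document}
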